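\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Counting Odd Cycles in Graphs with Bounded Circumference\\ or a Single Forbidden Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Wang proved that, for $L>q\ge4$ and large $n$, a graph $H(n,L)$ has the most copies of $C_q$ among $n$-vertex graphs of circumference at most $L$. They left open the case in which $L=q$ is odd. We determine the exact maximum and all extremal graphs in that case; the answer is larger than the count in $H(n,L)$ by a factor of order $n$. For odd $q\ge5$ and every $L>q$, we show that the circumference condition is unnecessary: $H(n,L)$ is the unique extremal graph even when only $C_{L+1}$ is forbidden. We also settle the remaining case of their theorem on forbidden paths.
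\end{abstract}

\section{Introduction}

Write $N(T,G)$ for the number of subgraphs of $G$ isomorphic to $T$. The generalized Tur\'an number $\ex(n,T,\mathcal F)$, studied systematically by Alon and Shikhelman~\cite{AS}, is the largest value of $N(T,G)$ over $n$-vertex graphs $G$ containing no member of $\mathcal F$. Here $T$ is a cycle $C_q$, and $\mathcal F$ is mostly either the family $\cC_{\ge L+1}$ of all cycles longer than $L$ or the single cycle $C_{L+1}$.

Edges in graphs without long cycles were counted by Erd\H os and Gallai~\cite{EG} and by Kopylov~\cite{Kop}, and cliques by Luo~\cite{Luo}. Gy\H ori, Salia, Tompkins and Zamora~\cite{GSTZ} counted paths and cycles in graphs without long paths. Put $a=\lfloor L/2\rfloor$, and let $H(n,L)$ be $K_a\vee\overline K_{n-a}$, with one edge added to the independent set if $L$ is odd. This graph has circumference at most $L$. Zhu, Gy\H ori, He, Lv, Salia and Xiao~\cite{Zhu} determined $\ex(n,C_q,\cC_{\ge L+1})$ for $q\in\{4,5\}$, $L\ge q$ and large $n$, and conjectured that $H(n,L)$ is extremal whenever $L>q\ge4$. Zhao and Wang confirmed this.

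\begin{theorem}[Zhao and Wang~\cite{ZW}]\label{thm:ZW}
If $L>q\ge4$, or if $L=q\ge6$ is even, then $\ex(n,C_q,\cC_{\ge L+1})=N(C_q,H(n,L))$ for all large $n$.
\end{theorem}

Forbidding just one cycle is a much weaker condition. Gishboliner and Shapira~\cite{GS} found the order of magnitude of $\ex(n,C_q,C_k)$ for $q\ge4$; see also Gerbner, Gy\H ori, Methuku and Vizer~\cite{GGMV}. When $q<k$ are both even, Liu and Wu~\cite{LW} recently found the leading constant, and Han and Chen~\cite{HC} proved that $H(n,k-1)$ is the unique extremal graph. For odd $q\ge5$ and $k>q$ we know of no earlier result beyond the order of magnitude $n^{(q-1)/2}$.

We extend Theorem~\ref{thm:ZW} in two directions. The first is its missing case $L=q=2s+1$. Let $J_s(n_1,n_2)$ consist of a clique $A\cup\{z\}$, where $|A|=s$, together with $n_1$ vertices whose neighborhood is $A$ and $n_2$ vertices whose neighborhood is $\{p,z\}$, for one fixed $p\in A$. Call the edge $pz$ and the edges inside $A$ \emph{optional}. For $s=2$ this is the graph found in~\cite{Zhu} for pentagons. We write $(x)_r=x(x-1)\cdots(x-r+1)$.

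\begin{theorem}\label{thm:boundary}
Fix $s\ge3$, let $n$ be large, and put $m=\lfloor n/s\rfloor$. Then
\[
\ex(n,C_{2s+1},\cC_{\ge2s+2})=(s-1)!\,(m-1)\,(n-s-m)_{s-1}.
\]
The extremal graphs are exactly those obtained from $J_s(n-s-1-n_2,n_2)$ by deleting any set of optional edges, where either $n_2=m-1$, or $s\mid n$ and $n_2=m-2$.
\end{theorem}

Thus $\ex(n,C_q,\cC_{\ge L+1})$ is now known for all $L\ge q\ge4$ and large $n$. The second extension removes the circumference condition.

\begin{theorem}\label{thm:single}
Fix an odd $q\ge5$ and any $L>q$. For all large $n$,
\[
\ex(n,C_q,C_{L+1})=N(C_q,H(n,L)),
\]
and $H(n,L)$ is the only extremal graph.
\end{theorem}

The statement fails for $L=q$ by Theorem~\ref{thm:boundary}, and for $q=3$, $L=4$ by~\cite{BG}. For $L=q\ge7$, forbidding only $C_{q+1}$ gives a strictly larger leading term than in Theorem~\ref{thm:boundary} (Remark~\ref{rem:open}). We do not determine $\ex(n,C_q,C_{q+1})$, and we give no explicit threshold for $n$.

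Zhao and Wang also determined $\ex(n,C_q,P_r)$ for $q\ge6$ and large $n$, where $P_r$ is the path on $r$ vertices, except when $q$ is odd and $r=q+2$. We fill this gap.

\begin{theorem}\label{thm:path}
For fixed $s\ge3$ and all large $n$,
\[
\ex(n,C_{2s+1},P_{2s+3})=N(C_{2s+1},H(n,2s+1))=s!\,(n-s-2)_{s-1}.
\]
\end{theorem}

\subsection{Proof sketch and organization}

Section~\ref{sec:prelim} shows that almost every copy of $C_{2s+1}$ alternates between a small kernel of high-degree vertices and $s$ other vertices. The neighborhoods of these $s$ vertices in the kernel are cliques of an auxiliary graph. The use of a kernel, of neighborhood types and of counting by sources comes from~\cite{ZW}. We have to extend it to host graphs that may have superlinearly many edges.

When even cycles are counted, the $s$ cliques are arranged in a ring, and an insertion argument shows that they cover at most $a$ vertices~\cite{LW,HC}. For odd cycles they are arranged along a path, and their union can be much larger. The main new tool, Theorem~\ref{thm:routes} in Section~\ref{sec:routes}, handles this by summing over all orderings of the cliques. Its proof gives a random procedure that produces each path with sufficiently large probability.

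Section~\ref{sec:single} proves Theorem~\ref{thm:single} by a stability statement followed by a direct comparison with $H(n,L)$, the scheme used in~\cite{HC}. Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary} through estimates for permanents, and Section~\ref{sec:paths} proves Theorem~\ref{thm:path}.

\section{Preliminaries and notation}\label{sec:prelim}

Integers $s\ge2$ and $k\ge2s+2$ are fixed throughout, and implied constants may depend on them. A \emph{target cycle} is a copy of $C_{2s+1}$, and $\nu(G)$ is the number of target cycles in $G$. Lengths count edges. We write $N(v)$ and $d(v)$ for neighborhoods and degrees, and $v\sim w$ for adjacency in $G$.

\subsection{The extremal constructions}

\begin{lemma}\label{lem:count}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a=\lfloor L/2\rfloor>s$, then $\nu(H(n,L))=\frac12(a)_{s+1}n^s+O(n^{s-1})$. Moreover, $\nu(H(n,2s+1))=s!\,(n-s-2)_{s-1}$.
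\item The graph $J_s(n_1,n_2)$ has circumference at most $2s+1$ and has $(s-1)!\,(n_1)_{s-1}n_2$ target cycles, none using an optional edge. For large $n=n_1+n_2+s+1$, this number is largest exactly at the values of $n_2$ in Theorem~\ref{thm:boundary}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Exactly $\frac12(a)_{s+1}(n-a)_s$ target cycles have $s+1$ clique vertices and $s$ other vertices and avoid the added edge. There are $O(n^{s-1})$ others. In $H(n,2s+1)$ a target cycle must use the added edge and all $s$ clique vertices.

(ii) The set $A\cup\{z\}$ meets every edge, and a cycle in which both neighbors of $z$ lie outside $A$ has length four. So no cycle is longer than $2s+1$. A target cycle consists of a path $pwz$ with $w\notin A$, an edge from $z$ to $A\setminus\{p\}$, and an alternating path through $A$ back to $p$. This gives the count. Moving one vertex from the first class to the second changes it by an amount with the sign of $n-2s-sn_2$.
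\end{proof}

\subsection{Quoted results}

\begin{lemma}[Erd\H os and Gallai~\cite{EG}]\label{lem:EG}
An $n$-vertex graph with no path of length $r$ has at most $(r-1)n/2$ edges.
\end{lemma}

\begin{lemma}[Verstra\"ete~\cite{Ver}, in the form of Pikhurko~\cite{Pik}]\label{lem:levels}
Let $G$ be $C_{2t}$-free, where $t\ge3$, and let $V_i$ be the set of vertices at distance $i$ from a given vertex. For $1\le i\le t-1$, neither $G[V_i]$ nor $G[V_i,V_{i+1}]$ has a bipartite subgraph of minimum degree at least $t$.
\end{lemma}

\begin{lemma}[Li~\cite{Li}]\label{lem:PPDC}
Every $n$-vertex graph has a family of $n$ paths in which each edge occurs exactly twice and each vertex occurs exactly twice as an end. A one-vertex path has two equal ends.
\end{lemma}

\begin{lemma}[Li and Zhan~\cite{LZ}]\label{lem:LZ}
A nonhamiltonian graph of order $t\ge5$ has at most $(t-2)!$ Hamilton paths.
\end{lemma}

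This is Corollary~3 of~\cite{LZ} for $t\ge6$. For $t=5$ it follows from Lemma~6 there, since the complement has at least $t-2$ edges by Ore's theorem. We also use Br\'egman's theorem~\cite{Bre}: a $t\times t$ zero-one matrix with at most $r$ ones in each row has permanent at most $(r!)^{t/r}$.

Let $\ell_F(y)$ be the greatest length of a path of $F$ starting at $y$.

\begin{lemma}\label{lem:load}
For every graph $F$ there are numbers $\omega(y,z)\ge0$, defined for $yz\in E(F)$, such that $\omega(y,z)+\omega(z,y)=2$ and $\sum_z\omega(y,z)\le\ell_F(y)$ for every $y$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:PPDC} gives $2e(F')\le\sum_{y\in V(F')}\ell_F(y)$ for every subgraph $F'$. Apply Hall's theorem, with two tokens for each edge and $\ell_F(y)$ slots at each vertex $y$.
\end{proof}

\subsection{Reduction to a kernel}

Let $W(v)$ be the set of vertices lying on target cycles through $v$. Let $G_v$ be the graph formed by all edges with an end in $W(v)$.

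\begin{lemma}\label{lem:sparse}
There is a constant $D\ge1$ such that, if $G$ is $C_k$-free, then every $G_v$ is $D$-degenerate.
\end{lemma}

\begin{proof}
All vertices of $W(v)$ are within distance $s$ of $v$. For even $k$ we have $s\le k/2-1$, so Lemma~\ref{lem:levels} applies.

Let $k=2a+1$, so that $a>s$. We use a random partition, as in~\cite{GS}. For each $w\in W(v)\setminus\{v\}$ fix a target cycle $C_w=vv_1\cdots v_{2s}$ through $w$. Color $V(G)\setminus\{v\}$ at random with $0,1,\dots,2s$, and call $w$ good if each $v_i$ on $C_w$ gets color $i$. Given $F\subseteq G_v-v$, let $F_i$ consist of its edges joining good vertices of color $i$ to vertices of color $0$.

Suppose $F_i$ has a path of length $2(a-s)$ whose ends $w,w'$ have color $i$. Follow $C_w$ from $v$ to $w$, then this path, then the rest of $C_{w'}$. The result is a copy of $C_k$. Hence $e(F_i)\le(a-s)|V(F)|$ by Lemma~\ref{lem:EG}. All but $2s|V(F)|$ edges of $F$ have the form $wx$ with $w\in W(v)$ and $x\notin V(C_w)$, and each such edge lies in some $F_i$ with probability at least $(2s+1)^{-2s-1}$. So $e(F)=O(|V(F)|)$.
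\end{proof}

Given a set $K$ of vertices, the \emph{type} of $y$ is $T(y)=N(y)\cap K$.

\begin{lemma}\label{lem:kernel}
Let $G$ be a $C_k$-free graph of order $n$. Then $\nu(G)=O(n^s)$. Moreover, let $\eps>0$, let $n$ be large, and delete the edges lying in no target cycle. Then there are disjoint vertex sets $K$ and $O$ with the following properties.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item All but $\eps n^s$ target cycles can be written as $x_0y_1x_1y_2\cdots x_{s-1}y_sz$, with $x_i\in K$, $y_i\in O$ and $z\in K\cup O$.
\item For every path $w_1\cdots w_r$ in $G[O]$ with $1\le r\le k$, the graph $G-K$ has $4k$ disjoint paths with the same sequence of types.
\end{enumerate}
\end{lemma}

\begin{proof}
After the deletion we have $N(v)\subseteq W(v)$. For every $v$ and every set $S$, Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:sparse}
\sum_{w\in W(v)}d(w)\le2Dn,\qquad \sum_{w\in S}|N(v)\cap N(w)|\le2D\bigl(d(v)+|S|\bigr).
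\end{equation}
Fix $\gamma<1/2$. Let $S$ be the set of vertices of degree at least $n^{1-\gamma}$, and let $e$ be their degree sum. Summing the second inequality over $v\in S$ and using Cauchy--Schwarz gives $e^2/n\le2D(e+|S|^2)$. As $|S|\le en^{\gamma-1}$, we obtain
\begin{equation}\label{eq:high}
e=O(n),\qquad |S|=O(n^\gamma).
\end{equation}

\emph{Step 1: counting by sources.} Fix a \emph{root} $v$ and orient $G_v$ with outdegrees at most $D$. Consider a segment $u_1\cdots u_{2m}$ of a target cycle through $v$, with known outer neighbors $u_0$ and $u_{2m+1}$. Unless stated otherwise, the segment is the whole cycle minus $v$. A vertex is a \emph{source} if no edge of the segment points to it. No two sources are consecutive, and the sources determine the segment up to $O(1)$ choices.

If there are $m$ sources, they are $u_1,u_3,\dots,u_{2j-1},u_{2j+2},\dots,u_{2m}$ for some $j$. After reversing the segment if necessary, either $j=m$, or $0<j<m$ and $u_{2j}\to u_{2j+1}$. Choose the sources from left to right. The left neighbor of each source, called its \emph{anchor}, is then already known up to $O(1)$ choices. So the number of choices for a source is at most the degree of its anchor.

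Let $\delta$ and $\Delta$ be the least and greatest degrees, in $G$, of the vertices of a target cycle. Take a root of degree $\delta$. By~\eqref{eq:sparse}, each source has $O(n/\delta)$ choices, and if there are $s$ sources the first has at most $\delta$. Each root thus gives $O(n^{s-1}\delta^{2-s})$ cycles, and $\nu(G)=O(n^s)$.

\emph{Step 2: for fixed $0<\gamma\le1/4$, only $o(n^s)$ target cycles have $\Delta<n^{1-\gamma}$.} Put $c=\gamma/3$. If $\delta<n^c$, choose a root of degree $\delta$ and its two neighbors in at most $n^{1+2c}$ ways. Step~1 gives $O(n^{s-2}+n^{(1-\gamma)(s-1)})$ choices for the remaining segment, so there are $o(n^s)$ such cycles. If $\delta\ge n^c$ and $s\ge3$, Step~1 gives the bound $O(n^{s-c})$.

Now let $s=2$ and $\delta\ge n^c$. Discard the $O(n^{2-c})$ cycles that have only one source for some root. Each root $v$ then gives $O(d(v)\Delta)$ cycles. Rooting at a vertex of degree $\Delta$ and using~\eqref{eq:high}, we find $O(n^{2-\gamma})$ cycles with $\Delta\ge n^{0.51}$. Rooting at a vertex of degree $\delta$, we find $O(n^{1.99})$ further cycles with $\delta<n^{0.48}$. Discard these too.

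Call a pair of vertices heavy if it has at least $n^{0.4}$ common neighbors. For any root $v$, one of the two sources determines, up to $O(1)$ choices, everything except the other source. That other source is a common neighbor of $v$ and a known vertex. The first has $O(n^{0.52})$ choices by~\eqref{eq:sparse}. So $O(n^{1.92})$ cycles have a vertex that forms no heavy pair with another vertex of the cycle. In each remaining cycle the heavy pairs form at most two components, and some edge of the cycle meets all of them. By~\eqref{eq:sparse}, each vertex of the cycle is in $O(n^{0.11})$ heavy pairs. Hence $O(n^{1.51}n^{0.33})$ cycles remain.

\emph{Step 3: choosing $K$.} Put $\Lambda=Dk+2$. The intervals $[n^{1-\Lambda\gamma},n^{1-\gamma})$ with $\gamma=\Lambda^{-i}/4$, $1\le i\le t$, are disjoint, and the degrees on a target cycle meet at most $2s+1$ of them. If $t$ is a large enough constant, one of these intervals is met by at most $\eps n^s/2$ target cycles. Fix its $\gamma$. Let $K$ be the set of vertices of degree at least $n^{1-\gamma}$, and $O'$ the set of those of degree less than $n^{1-\Lambda\gamma}$. Then $|K|=O(n^\gamma)$.

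By Step~2 we need only consider cycles inside $K\cup O'$ that have a root in $K$. Those with fewer than $s$ sources, or with a source in $K$, number $O(n^{s-1+2\gamma})$. Those with $s$ sources and an anchor in $O'$ number $O(n^{s+\gamma-\Lambda\gamma})$. The rest have the form in (K1) with $O'$ in place of $O$: the $y_i$ are the sources and the $x_i$ their anchors.

\emph{Step 4: choosing $O$.} By Lemma~\ref{lem:sparse}, $G$ has no $K_{D+1,D+1}$. So $O(|K|^{D+1})$ vertices of $O'$ have types larger than $D$; put them in a set $Z$. For every sequence of at most $k$ types of size at most $D$, take a maximal family of disjoint paths in $G[O']$ with this sequence of types. If it has fewer than $4k$ members, add their vertices to $Z$. Then $O=O'\setminus Z$ satisfies (K2), and $|Z|=O(n^{Dk\gamma})$. If a cycle from Step~3 meets $Z$, then one of its sources lies in $Z$ or is adjacent to a vertex of $Z$. So there are $O(|K||Z|n^{1-\Lambda\gamma}n^{s-1})=O(n^{s-\gamma})$ such cycles.
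\end{proof}

An \emph{$r$-link} is a path of length $r\in[2,k+1]$ that joins two distinct vertices of $K$ and has its interior in $O$. By (K2), the interior of a link can be moved off any set of fewer than $4k$ vertices. We may therefore ignore overlaps between links when we assemble a cycle of length less than $4k$.

Let $\Gamma$ be the graph on $K$ whose edges are the pairs joined by $2$-links. The type of each vertex of $O$ is a clique of $\Gamma$. For distinct $u,p\in K$, let $F_{up}$ be the graph on $O$ formed by the middle edges of the $3$-links between $u$ and $p$. A \emph{representation} is a way of writing a target cycle as in (K1). A cycle of that form has two representations, one in each direction.

If a path or cycle of $\Gamma$ has an edge inside a clique $T$, then the unused vertices of $T$ can be \emph{inserted} into that edge one at a time. For this purpose we allow cycles on one or two vertices, namely a loop or a doubled edge.

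\section{Paths through a family of cliques}\label{sec:routes}

In this section $a>s$, the graph $\Gamma$ has no cycle on $a+1$ vertices, and each member $y$ of an $s$-set $Y$ is given a clique $T(y)$ of $\Gamma$. Insertion gives the following fact.
\begin{equation}\label{eq:insert}
\parbox{0.85\linewidth}{If a cycle $C$ on at most $a+1$ vertices has distinct edges inside cliques $T,T',\dots$, then $|V(C)\cup T\cup T'\cup\cdots|\le a$.}
\end{equation}

A \emph{route} is an ordering $y_1,\dots,y_s$ of $Y$ together with distinct vertices $x_0,\dots,x_{s-1}$ such that, with $T_i=T(y_i)$, we have $x_0\in T_1$ and $x_i\in T_i\cap T_{i+1}$ for $1\le i<s$. For a route put
\[
X_i=\{x_0,\dots,x_{i-1}\},\qquad f_i=\min\{h: x_h\in T_i\cup\dots\cup T_s\},\qquad X=X_s,\qquad g=f_s.
\]
The sequence $f_i$ is nondecreasing and $f_i\le i-1$. Choose $j\ge i$ with $x_{f_i}\in T_j$. The cycle $C^{(i)}=x_{f_i}\cdots x_{j-1}$ has distinct edges inside $T_{f_i+1},\dots,T_j$, so~\eqref{eq:insert} gives
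\begin{equation}\label{eq:basic}
|T_i\setminus X_i|\le a-i+f_i.
\end{equation}
For $1\le i<s$, let $B_i=(T_i\setminus X_i)\cap(T_{i+1}\cup\dots\cup T_s)$. We call step $i$ \emph{forced} if $B_i=\{x_i\}$. Before the first forced step, \eqref{eq:basic} can be improved.

\begin{lemma}\label{lem:ladder}
Suppose that $f=f_i\ge1$ and that none of the steps $f,\dots,i-1$ is forced. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some $T_m$ with $f<m<i$ contains a vertex $v\notin X_i\cup T_i$.
\item For some $h\in[i,s]$ and $z\notin X_h$, there is a cycle with vertex set $\{x_{f-1},\dots,x_{h-1},z\}$. It contains $x_{f-1}x_f$ and a different edge that is incident with $x_{i-1}$ and lies inside $T_i$.
\end{enumerate}
In either case $|T_i\setminus X_i|\le a-i+f-1$.
\end{lemma}

\begin{proof}
Assume that (i) fails. For increasing values of $m\in[f,i-1]$ we build a cycle $Q_m$ on $\{x_{f-1},\dots,x_m\}$ containing the edges $x_{f-1}x_f$ and $x_{m-1}x_m$. We start with the doubled edge $Q_f$.

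Given $Q_m$, pick $z\in B_m\setminus\{x_m\}$. If $z\in X_i$, write $z=x_h$, so that $m<h<i$. Otherwise $z\in T_h$ for some $h\ge i$, because $z$ lies in a clique after $T_m$ and (i) fails; take the least such $h$. In both cases $z\in T_m\cap T_h$ and $z\notin X_h$. Replace the edge $x_{m-1}x_m$ by the path $x_{m-1}zx_{h-1}x_{h-2}\cdots x_m$. In the first case this gives $Q_h$, and we continue. In the second it gives the cycle in (ii).

For the last statement, use the cycle in (ii), or use $C^{(i)}$ with $v$ inserted if it is not already present. This cycle has at most $s+1$ vertices, an edge inside $T_i$, and at least $i-f+1$ vertices outside $T_i\setminus X_i$. Now apply~\eqref{eq:insert}.
\end{proof}

\begin{lemma}\label{lem:young}
A Young diagram $\lambda$ with rows $\lambda_1\ge\lambda_2\ge\cdots$ has at least $\Pi(\lambda)=\prod_i(1+\lambda_i/i)$ subdiagrams, the empty one included.
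\end{lemma}

\begin{proof}
We use induction on the number of cells. Let $b=\lambda_1\ge1$, and suppose that exactly $t$ rows have length $b$. Let $\lambda'$ be $\lambda$ without its first row, and $\lambda''$ be $\lambda$ without its last column. The subdiagrams with first row of length $b$ correspond to those of $\lambda'$, and the others are those of $\lambda''$. Also
\[
\frac{\Pi(\lambda'')}{\Pi(\lambda)}=\frac b{b+t},\qquad
\frac{\Pi(\lambda')}{\Pi(\lambda)}=\frac1{1+b}\prod_{i\ge2}\frac{1+\lambda_i/(i-1)}{1+\lambda_i/i}\ge\frac1{1+b/t}=\frac t{b+t}.
\]
Hence $\Pi(\lambda')+\Pi(\lambda'')\ge\Pi(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:routes}
Give each route a weight $\beta\ge0$ such that $\beta\le a-s+g$, and such that $\beta\le a-s+\max\{g-1,0\}$ if no step is forced. Then the routes with prescribed $y_1$ and $x_0$ have total weight at most $(s-1)!\,(a-1)_s$.
\end{theorem}

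\begin{proof}
We generate a route at random. Place $Y\setminus\{y_1\}$ in a queue in uniformly random order, and choose $x_1$ uniformly from $B_1$. For $m=2,\dots,s$, move members from the front of the queue to the back until the clique of the front member contains $x_{m-1}$. Remove this member and call it $y_m$. If $m<s$, choose $x_m$ uniformly from $B_m$, a set that is known at this point. The procedure fails if some step is impossible.

Fix a route. It is produced with probability
\[
\frac{\Omega}{(s-1)!\prod_{i<s}|B_i|},
\]
where $\Omega$ is the number of initial queues that yield $y_2,\dots,y_s$ when the vertices chosen are $x_1,\dots,x_{s-1}$. These probabilities sum to at most one, so it suffices to prove
\begin{equation}\label{eq:goal}
\beta\prod_{i<s}|B_i|\le\Omega\,(a-1)_s.
\end{equation}

For $2\le m\le s$, let $\rho_m$ be the number of $i$ with $f_i\ge m$. Then $\rho_m\le s-m$, and the last $\rho_m$ cliques of the route avoid $x_{m-1}$. Take integers $r_2,\dots,r_s\ge0$ with $r_m+\dots+r_s\le\rho_m$ for all $m$. Define queues backwards: $\sigma_{s+1}$ is empty, and $\sigma_m$ arises from $\sigma_{m+1}$ by putting $y_m$ in front and then moving the last $r_m$ members, as a block, in front of $y_m$.

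The queue $\sigma_{s-\rho_m+1}$ consists of the last $\rho_m$ members of the route. At most $\rho_m-r_m$ members leave the back on the way from it to $\sigma_{m+1}$. So the $r_m$ members moved in forming $\sigma_m$ are among these last $\rho_m$, and their cliques avoid $x_{m-1}$. Started from $\sigma_2$, the procedure therefore skips exactly $r_m$ members at step $m$, removes $y_m$, and leaves $\sigma_{m+1}$. In particular, different sequences $(r_m)$ give different queues counted by $\Omega$.

Put $f_i^-=\max\{f_i-1,0\}$ and $c_i=a-i\ge s+1-i$. The sequences $(r_m)$ correspond to the subdiagrams of the diagram with columns $\rho_2,\rho_3,\dots$, whose rows are $f_s^-,\dots,f_1^-$. By Lemma~\ref{lem:young},
\[
\Omega\,(a-1)_s\ge\prod_{i=1}^s c_i\Bigl(1+\frac{f_i^-}{s+1-i}\Bigr)\ge\prod_{i=1}^s(c_i+f_i^-).
\]
Write $b_i=|B_i|$ for $i<s$ and $b_s=\beta$. If no step is forced, then $b_i\le c_i+f_i^-$ for all $i$, by~\eqref{eq:basic}, Lemma~\ref{lem:ladder} and the hypothesis. Otherwise let $j$ be the first forced step. The same inequality holds for $i<j$, while $b_j=1$ and $b_i\le c_i+f_i^-+1$ for $i>j$. The loss after step $j$ is at most
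\[
\prod_{i>j}\frac{c_i+1}{c_i}=\frac{c_j}{c_s}\le c_j,
\]
and it is paid for by $b_j=1$. This proves~\eqref{eq:goal}.
\end{proof}

\section{A single forbidden cycle}\label{sec:single}

In this section $k=L+1\ge2s+3$ and $a=\lfloor L/2\rfloor>s$. Our first aim is the following stability statement.

\begin{proposition}\label{prop:stability}
If $G$ is a $C_k$-free graph of order $n$ with $\nu(G)\ge(\frac12(a)_{s+1}-o(1))n^s$, then $G$ has a clique of order $a$ with $n-o(n)$ common neighbors.
\end{proposition}

Apply Lemma~\ref{lem:kernel} with an arbitrary $\eps>0$. Call $(y_1,\dots,y_s)\in V(G)^s$ \emph{perfect} if $T(y_1)$ is a clique of $G$ of order $a$ contained in $N(y_s)$. We show that, if $M$ tuples are not perfect, then
\begin{equation}\label{eq:reps}
\text{the number of representations is at most }(a)_{s+1}n^s-M/s!.
\end{equation}
Together with (K1) this gives $M\le(2s!\,\eps+o(1))n^s$, and averaging over $y_1$ proves the proposition.

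\subsection{The case of odd $k$}

Let $k=2a+1$. Fix vertices $y_1,\dots,y_{s-1}$ that occur in this order in some representation. Put $U=T(y_1)\cup\dots\cup T(y_{s-1})$ and $b=|U|$. Then $b\le a$. Indeed, suppose $b>a$. If $z\in U$, insertion extends the path $x_0\cdots x_{s-1}z$ of $\Gamma$ to $a+1$ vertices, and the edge $zx_0$ closes a $C_k$. If $z\notin U$, extend $x_0\cdots x_{s-1}$ to $a$ vertices and close it with $x_{s-1}y_szx_0$.

Put $j=a-b$ and fix $x_0,\dots,x_{s-1}$. At most $(b-s)n$ pairs $(y_s,z)$ have $z\in U$. We bound the others by a variant of the estimate for rooted paths of length three in~\cite{ZW}. Call $(y,z)$ an \emph{arc} if $y,z\notin U$ and $x_{s-1}yzx_0$ is a path. Let $F$ be the graph of the edges that carry arcs, and put $m=2j+1$. By insertion, $x_0$ and $x_{s-1}$ are the ends of a Hamilton path of $\Gamma[U]$. Hence $G-U$ has no path of length $m$ from $N(x_0)$ to $N(x_{s-1})$.

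Consider a path of $F$ with $r$ edges. Two of its vertices that are $m$ steps apart must both be adjacent to just one of $x_0,x_{s-1}$, and to the same one. Along a run of such vertices this neighbor alternates. As $m$ is odd, we get $r\le2m-2$. If $r\ge m$, the first and last $r-m+1$ vertices are of this kind, so at most $2m-2-r$ edges carry two arcs. If $r<m$, the path carries at most $2r$ arcs. Thus every path of $F$ carries at most $2m-2=4j$ arcs, and Lemma~\ref{lem:PPDC} shows that there are at most $2jn$ arcs.

So $y_1,\dots,y_{s-1}$ occur in at most $(b)_s(b-s+2j)n$ representations. If $j\ge1$, this is at most $((a)_{s+1}-1)n$, since $(a)_{s+1}-(b)_{s+1}\ge(s+1)j(b)_s$. If $j=0$, then $z\in U$, and each $y_s$ gives at most $(a)_{s+1}$ representations, with equality only for a perfect tuple. This proves~\eqref{eq:reps}.

\subsection{The case of even $k$}

Let $k=2a+2$. Then $\Gamma$ has no cycle on $a+1$ vertices, and Section~\ref{sec:routes} applies to every $s$-set $Y\subseteq O$. Apply Lemma~\ref{lem:load} to each graph $F_{up}$. Give a representation weight $1$ if $z\in K$, and weight $\omega(y_s,z)$, taken in $F_{x_0x_{s-1}}$, if $z\in O$. The two representations of a cycle have total weight $2$. So for~\eqref{eq:reps} it suffices to prove the following:
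\begin{equation}\label{eq:pointwise}
\parbox{0.85\linewidth}{The representations with $\{y_1,\dots,y_s\}=Y$ have total weight at most $s!\,(a)_{s+1}$, and at most $s!\,(a)_{s+1}-1$ unless all types in $Y$ equal one clique of $G$ of order $a$.}
\end{equation}

Fix $Y$ and put $U=\bigcup_{y\in Y}T(y)$. For a route, write $u=x_0$, $p=x_{s-1}$ and $S=T_s$. Let $\ell=\ell_{F_{up}}(y_s)$ if $y_s$ has a neighbor in $O\cap N(u)$, and let $\ell=0$ otherwise. The representations that extend the route have total weight at most the integer
\[
\beta=|S\setminus X|+\ell.
\]
Fix a path $y_s=w_0,w_1,\dots,w_\ell$ in $F_{up}$. Of any two consecutive $w_i$, one is adjacent to $u$ and the other to $p$.

\begin{claim}\label{cl:detour}
Let $\ell\ge1$ and $g\ge1$. If $C$ is a cycle of $\Gamma-u$ on at most $a-1$ vertices with an edge inside $S$, then $|V(C)\cup S|+\max\{\ell,2\}\le a$.
\end{claim}

\begin{proof}
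Since $u\notin S$, we have $w_1\sim u$. For $1\le h\le\max\{\ell-1,1\}$, either $w_h\sim u$, or both $w_{h-1}\sim u$ and $w_{h+1}\sim u$. So an edge inside $S$ can be replaced by two links to $u$ of total length $2h+4$. First enlarge $C$ to $m$ vertices by insertion, where $|V(C)|\le m\le|V(C)\cup S|$. We obtain a cycle of $G$ of length $2(m+h+1)$. If the claim fails, we can choose $m+h=a$.
\end{proof}

\begin{claim}\label{cl:size}
$|S|+\ell\le a$.
\end{claim}

\begin{proof}
For $\ell=0$ use~\eqref{eq:insert}. For $\ell,g\ge1$ apply Claim~\ref{cl:detour} to the loop at $p$. Let $g=0$, so that $u,p\in S$, and suppose that $i=a+1-|S|\le\ell$. The vertex $w_i$ has a neighbor $v\in\{u,p\}$. Join $v$ by $(i+2)$-links to both ends of a path of $\Gamma$ through $S\setminus\{v\}$. This gives a cycle of length $2(i+|S|)=k$.
\end{proof}

\begin{claim}\label{cl:closed}
Suppose that $|U|\ge a$ and that $\Gamma$ has a cycle on $a$ vertices with an edge $pp'$ inside $S$. Then $\ell\le1$.
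\end{claim}

\begin{proof}
If $w_2\sim p$, replace $pp'$ by a $4$-link. If $w_2\sim u$, extend $x_0\cdots x_{s-1}$ to a path on $a$ vertices from $u$ to $S$, by inserting vertices and appending vertices of $S$, and close it with a $4$-link. Both cycles have length $k$.
\end{proof}

If $|U|\le a-1$, there are at most $s!\,(a-1)_s$ routes, and each has $\beta\le a-1$ by Claim~\ref{cl:size}. As $(a)_{s+1}=a(a-1)_s$, this gives~\eqref{eq:pointwise}. From now on let $|U|\ge a$. We check the hypothesis of Theorem~\ref{thm:routes}.

\smallskip\noindent\emph{Case 1: $\ell=0$.} The hypothesis follows from~\eqref{eq:basic} and Lemma~\ref{lem:ladder} with $i=s$.

\smallskip\noindent\emph{Case 2: $\ell\ge1$ and $g\ge1$.} Claim~\ref{cl:detour} applied to $C^{(s)}=x_g\cdots x_{s-1}$ gives $\beta\le a-s+g$. Suppose that no step is forced, and apply Lemma~\ref{lem:ladder} with $i=s$. If (i) holds, or if (ii) holds and $g\ge2$, we obtain a cycle of $\Gamma-u$ on at most $s$ vertices, with an edge inside $S$ and with $s-g+1$ vertices outside $S\setminus X$. Claim~\ref{cl:detour} then gives $\beta\le a-s+g-1$.

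Otherwise $g=1$ and $U=X\cup T_1\cup S$. The cycle in (ii) extends by insertion to $a$ vertices, so $\ell=1$ by Claim~\ref{cl:closed}. Claim~\ref{cl:detour} applied to $C^{(s)}$ now gives $|S\setminus X|\le a-s-1$, so $\beta\le a-s$.

\smallskip\noindent\emph{Case 3: $\ell\ge1$ and $g=0$.} The cycle $C^{(s)}$ extends by insertion to all of $U$. Hence $|U|=a$, and $\ell=1$ by Claim~\ref{cl:closed}. So $\beta\le a-s$, except that $\beta=a-s+1$ when $U\setminus X\subseteq S$. Call such a route \emph{special}.

\smallskip
In a special route, $u$ has a $3$-link to every other vertex of $S$. Thus $\Gamma[U]-u$ has no Hamilton path with both ends in $S$, since two $3$-links would close it to a $C_k$. The path $x_1\cdots x_{s-1}$ followed by $U\setminus X$ shows that $x_1\notin S$. Moving one vertex of $U\setminus X$ to the front of this path shows that $T_1\ne U$. Put $t_y=|T(y)|\le a$. Choosing the ordering, then $x_1$, then $x_0$, and then the other vertices, we see that the number of special routes with $y_s=y$ is at most
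\[
(s-1)!\,(a-t_y)(a-2)(a-2)_{s-2}\le(s-1)!\,(a-1)_s\,\frac{a-2}{a-1}(a-t_y).
\]
Lower the weight of each special route by one and apply Theorem~\ref{thm:routes} to every pair $(y_1,x_0)$. This gives
\[
\sum_{\text{routes}}\beta\le(s-1)!\,(a-1)_s\sum_{y\in Y}\Bigl(t_y+\frac{a-2}{a-1}(a-t_y)\Bigr)\le s!\,(a)_{s+1}.
\]
The left side is an integer, and the last inequality is strict if some $t_y<a$.

Suppose that all $t_y$ equal $a$, that the types are not all equal, and that a route exists. Then two different types $T,T'$ share a vertex $c$. No route has $T_1=T$ and $x_0=c$: if $T'=T_j$, the cycle $x_0\cdots x_{j-1}$ would give $|T\cup T'|\le a$ by~\eqref{eq:insert}. So one pair $(y_1,x_0)$ contributes nothing, and the first inequality is strict.

Finally, if all types equal one $a$-set, then $\ell=0$ by Claim~\ref{cl:size}. There are $s!\,(a)_{s+1}$ representations only if this set is a clique of $G$. This proves~\eqref{eq:pointwise} and Proposition~\ref{prop:stability}.

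\subsection{The exact result}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $G$ be an extremal graph. By Lemma~\ref{lem:count} and Proposition~\ref{prop:stability}, it has a clique $A$ of order $a$ whose common neighborhood $I$ has size $n-o(n)$. Put $R=V(G)\setminus(A\cup I)$, $r=|R|$ and $t_v=|N(v)\cap A|$.

An \emph{$m$-ear} is a path of length $m$ between distinct vertices of $A$ with interior outside $A$. By completing ears to copies of $C_k$ through $I$ and $A$, we obtain three facts. There is no $4$-ear; for odd $k$ this uses one edge of $A$. For odd $k$ there is no $3$-ear. For even $k$, two $3$-ears with disjoint interiors have the same ends.

So every vertex outside $A$ has at most one neighbor in $I$. Also $G[I]$ has at most one edge, and none if $k$ is odd. Place a copy $H$ of $H(n,L)$ on $V(G)$, with clique $A$ and with its added edge (if any) inside $I$, so that $G-R\subseteq H-R$. If $r=0$, then $G=H$, since every edge of $H$ lies in a target cycle. Suppose $r\ge1$.

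Let $R^+$ consist of $R$ and the vertices of $I$ with a neighbor outside $A$, so that $|R^+|\le2r+2$. Target cycles avoiding $A$ lie in $R^+$, and there are $O(r^s)$ of them by Lemma~\ref{lem:kernel}. For a target cycle meeting both $A$ and $R$, take a root in $A$. Suppose it has $j$ vertices in $I\setminus R^+$, and that its maximal subpaths in $R^+$ have $i\ge1$ sources in all. Then $i+j\le s$, and there are $O(r^in^j)$ such cycles. This is $o(rn^{s-1})$ unless $(i,j)=(1,s-1)$. In that case the cycle has at least $s$ vertices in $A$, so it meets $R^+$ in one vertex or in the middle edge of a $3$-ear.

Let $e_3$ count the $3$-ears meeting $R$. Let $\eta=1$ if $k$ is even and $G[I]$ has no edge, and $\eta=0$ otherwise. With $\mu=s(a-s)/2\ge1$, we obtain
\begin{align*}
\nu(G)-\nu(G-R)&\le(a-2)_{s-2}n^{s-1}\Bigl(e_3+\mu\sum_{v\in R}t_v(t_v-1)+o(r)\Bigr),\\
\nu(H)-\nu(G-R)&\ge(a-2)_{s-2}n^{s-1}\bigl(\eta a(a-1)+\mu ra(a-1)-o(r)\bigr).
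\end{align*}

It remains to bound $e_3$ for even $k$. Let $F$ be the graph of middle edges of $3$-ears, and let $r_1$ count the vertices of $R$ with $t_v=1$. As there is no $4$-ear, the ends of any two-edge path of $F$ have the same single neighbor in $A$. There are three kinds of edges in $F$.
\begin{itemize}
\item The edges with $t=1$ at both ends carry one ear each. They contain no path of length $2a$, since its ends would have a common neighbor in $A$. So there are at most $ar_1$ of them.
\item An edge with $t=1$ at exactly one end is the only edge of $F$ at that end. It carries at most $a-1$ ears.
\item An edge with $t\ge2$ at both ends is a component of $F$. It carries at most two ears unless it is the only edge of $F$. In that case it carries at most $a(a-1)$ ears, and $\eta=1$ if it meets $R$.
\end{itemize}
Thus $e_3\le(2a-1)r_1+2(r-r_1)+\eta a(a-1)$. For $v\in R$, the difference $a(a-1)-t_v(t_v-1)$ is at least $2a$ if $t_v=1$, and at least $4$ in all cases. Hence $\nu(H)-\nu(G)\ge(1-o(1))rn^{s-1}>0$, a contradiction.
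\end{proof}

\section{The odd boundary case}\label{sec:boundary}

Now let $s\ge3$ and $k=2s+2$, and let all graphs have circumference at most $2s+1$. Write $\Phi(n)$ for the right side of the formula in Theorem~\ref{thm:boundary}. Then
\[
\Phi(n)=\Bigl(\frac{\theta_s}{s!}+o(1)\Bigr)n^s,\qquad\text{where}\quad\theta_s=(s-1)!^2\Bigl(1-\frac1s\Bigr)^{s-1}.
\]
We first show that an extremal graph contains $K_{s,4k}$, and then determine the graphs that do.

\subsection{A permanent estimate}

Let $\der(t)$ be the number of derangements of $t$ objects. The first bound below is a special case of a result in~\cite{BGM}; we include its short proof.

\begin{lemma}\label{lem:per}
Let $M$ be an $s\times s$ zero-one matrix with at most $s-2$ ones in each row. Fix two columns, and let $\mathcal A$ and $\mathcal B$ be the sets of rows with a one in the first and in the second, respectively. Suppose that no column has ones both in a row of $\mathcal A$ and in a row of $\mathcal B$. Put $m=|\mathcal A|$ and $m'=|\mathcal B|$.
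\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\min\{m,m'\}\le1$, then $\per M\le\der(s-1)$.
\item If $m,m'\ge2$, then $\per M\le2(s-2)!$. If moreover $s=5$ and $m=m'=2$, then $\per M\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $m=1$. Delete the row in $\mathcal A$ and the first fixed column. Every remaining row has a zero, and we may assume it has exactly one. Moving a zero from a column with several zeros to a column with none does not decrease the permanent, as one sees by swapping the two columns. So the zeros may be assumed to form a permutation matrix.

(ii) Let the rows of $\mathcal A$ and $\mathcal B$ have their ones in $j$ and $j'$ columns, where $j+j'\le s$. Assigning these rows first gives
\[
\per M\le m(j-1)_{m-1}\,m'(j'-1)_{m'-1}\,(s-m-m')!.
\]
For $s=5$ and $m=m'=2$ this is at most $8$. In general, Vandermonde's identity bounds it by $(s-2)!\,mm'\big/\binom{m+m'-2}{m-1}$, which is at most $2(s-2)!$.
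\end{proof}

We shall use the values $\theta_3=16/9$, $\theta_4>15$ and $\theta_5>235$, and the inequality
\begin{equation}\label{eq:theta}
(s-1)!\max\{\der(s-1),\,2(s-2)!\}<\theta_s\qquad(s\ge6).
\end{equation}
To check it, note that $\der(s-1)/(s-1)!\le e^{-1}+1/s!$ and $(1-1/s)^{s-1}\ge e^{-1}\bigl(1+\frac1{3(s-1)}\bigr)$. Also $2/5<(5/6)^5$, and $2/(s-1)<e^{-1}$ for $s\ge7$.

\subsection{Graphs without $K_{s,4k}$}

\begin{proposition}\label{prop:noK}
There is $c>0$ such that every large $K_{s,4k}$-free graph $G$ of circumference at most $2s+1$ has $\nu(G)\le\Phi(n)-cn^s$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kernel} with a small $\eps$. By (K2), the type of every vertex of $O$ has size at most $s-1$. We assign each cycle of the form (K1) to an $s$-set $Y\subseteq O$, and let $\nu(Y)$ count the cycles assigned to $Y$. It suffices to bound the average of $\nu(Y)$ by a constant less than $\theta_s$. Put $U=\bigcup_{y\in Y}T(y)$.

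A cycle with $z\in K$ is assigned to $\{y_1,\dots,y_s\}$. Insertion cannot lengthen it, so $U=\{x_0,\dots,x_{s-1},z\}$.

A cycle with $z\in O$ contains a $3$-link between $u=x_0$ and $p=x_{s-1}$, and this pair has no $4$-link or $5$-link. So the ends of a two-edge path of $F_{up}$ are both adjacent to the same single one of $u,p$. It follows that $F_{up}$ is a star forest, and that an edge lying in two $3$-links of the pair is a component. We may therefore give each $3$-link of the pair to one of its inner vertices, its \emph{owner}, so that no vertex owns two of them. Assign the cycle to the set consisting of $y_1,\dots,y_{s-1}$ and the owner. By insertion, $U=\{x_0,\dots,x_{s-1}\}$. In particular, no $Y$ receives cycles of both kinds.

\smallskip\noindent\emph{Case 1: $|U|=s+1$.} The union $\Gamma_Y$ of the cliques $T(y)$, $y\in Y$, is nonhamiltonian. For a Hamilton path $P=v_0\cdots v_s$ of $\Gamma_Y$, form the matrix $M_P$ with rows $Y$ and columns $E(P)$, having a one at $(y,e)$ when $e\subseteq T(y)$. Then $\nu(Y)\le\sum_P\per M_P$, and each row has at most $s-2$ ones.

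If an edge $v_{i-1}v_i$ lay both in a type containing $v_0$ and in a type containing $v_s$, then $\Gamma_Y$ would be hamiltonian. So Lemma~\ref{lem:per} applies to the first and last columns. For $s\ge6$, Lemma~\ref{lem:LZ} and~\eqref{eq:theta} give $\nu(Y)<\theta_s$. For $s=3$, the graph $\Gamma_Y$ has three edges and $\nu(Y)\le1$.

Let $s\in\{4,5\}$. If $\per M_P\le\der(s-1)$ for all $P$, then $\nu(Y)$ is at most $12$ or $216$, respectively. Otherwise some $P$ with $\per M_P>0$ has $m,m'\ge2$ and $m+m'=s$. Let $U_0$ and $U_1$ be the unions of the types in $\mathcal A$ and in $\mathcal B$. Then $|U_0|\ge m+1$ and $|U_1|\ge m'+1$. The degrees of $v_0$ and $v_s$ in $\Gamma_Y$ sum to at most $s$, by Ore's argument, so $|U_0|+|U_1|\le s+2$. Thus equality holds throughout, and $U_0,U_1$ share exactly one vertex. Hence $\nu(Y)\le(m!\,m'!)^2$.

For $s=5$ this is $144$. For $s=4$ it is $16$, and it drops to at most $8$ unless the four types are $U_0,U_0,U_1,U_1$. Among any five vertices, at most three $4$-subsets have types forming two different pairs. So at most $3/5$ of all $4$-sets $Y$ are of this kind.

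\smallskip\noindent\emph{Case 2: $|U|=s$.} Each assigned cycle determines one of the $(s-1)!/2$ cyclic orders of $U$. Fix an order $v_1\cdots v_s$ that occurs, with the $3$-link between $v_s$ and $v_1$. No other consecutive pair has a $3$-link, since this would give a cycle of length $2s+2$.

Form a matrix $M$ with rows $Y$ and with the $s$ consecutive pairs as columns. The column $v_sv_1$ marks the owners of $3$-links of this pair, and every other column marks the types containing it. At most $\per M$ assigned cycles have this cyclic order. Call an owner \emph{left} if it is next to $v_1$ on its link, and \emph{right} otherwise.

Every vertex other than $v_s$ in the type of a left owner has a $3$-link to $v_s$. So this type avoids $v_{s-1}$, and symmetrically the type of a right owner avoids $v_2$. Thus every row has at most $s-2$ ones. For $s=3,4,5$, Br\'egman's theorem gives $\per M\le1,4,19$, so $\nu(Y)\le1,12,228$.

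For $s\ge6$, keep only the left owners in the column $v_sv_1$. Suppose that a pair $v_{i-1}v_i$ with $2\le i\le s-2$ lay both in the type of a left owner and in a type containing $v_{s-1}$. Then $v_1\cdots v_{i-1}v_{s-1}v_{s-2}\cdots v_i$ would be a path of $\Gamma$ whose ends both have $3$-links to $v_s$, giving a cycle of length $2s+2$. So Lemma~\ref{lem:per} applies to the columns $v_sv_1$ and $v_{s-1}v_s$. Right owners are symmetric. Hence $\per M\le2\max\{\der(s-1),2(s-2)!\}$, and $\nu(Y)<\theta_s$ by~\eqref{eq:theta}.

\smallskip
For $s\ne4$, every integer $\nu(Y)$ is less than $\theta_s$. For $s=4$, the average is at most $12+4\cdot\frac35<\theta_4$.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{lem:2conn}
If $G$ is a large $2$-connected graph of order $n$ and circumference at most $2s+1$, then $\nu(G)\le\Phi(n)$. Equality holds only for the graphs in Theorem~\ref{thm:boundary}.
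\end{lemma}

\begin{proof}
By Proposition~\ref{prop:noK}, we may assume that some $s$-set $A$ has $4k$ common neighbors. Define ears with respect to $A$ as before. There is no ear of length at least four: a shortest one would contain at most three common neighbors of $A$, and would extend to a cycle of length at least $2s+2$. Similarly, two $3$-ears with disjoint interiors have the same ends.

Let $Q$ be a component of $G-A$. If $Q$ contained a cycle, Menger's theorem would give an ear of length at least four. So $Q$ is a tree, and its leaves have neighbors in $A$. If $|V(Q)|\ge3$, all leaves have the same single neighbor $p\in A$. As $p$ is not a cutvertex, some nonleaf $z$ has another neighbor in $A$, and every leaf must be adjacent to $z$. Thus $G-A$ is a star forest. In a component with an edge, each neighbor of the component in $A$ is an end of a $3$-ear through it.

A target cycle is therefore a union of at most $s$ ears of length at most three. Two $3$-ears on it would form a $6$-cycle, so it consists of one $3$-ear and $s-1$ $2$-ears. Let $n_1$ be the number of isolated vertices of $G-A$.

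Suppose that at least two components have edges. Then all $3$-ears have the same two ends, and these components have no other neighbors in $A$. There are at most $n-s-n_1$ such ears, and the $2$-ears of a target cycle use isolated vertices of $G-A$. Hence
\[
\nu(G)\le(s-2)!\,(n_1)_{s-1}(n-s-n_1)\le\frac{\Phi(n+1)}{s-1}<\Phi(n).
\]
If $G-A$ has at most one edge, then $\nu(G)=O(n^{s-1})$. In the remaining case $G-A$ is a star with $n_2\ge2$ leaves together with isolated vertices, so $G\subseteq J_s(n_1,n_2)$. Now apply Lemma~\ref{lem:count}(ii). At the optimal values of $n_2$, every edge that is not optional lies in a target cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Lemma~\ref{lem:count} gives the lower bound. Let $G$ be extremal, with blocks of orders $b_1\ge b_2\ge\cdots$, so that $\sum(b_i-1)\le n-1$. By Lemma~\ref{lem:2conn}, for every $\eps>0$,
\[
\nu(G)\le(\theta_s/s!+\eps)\,b_1^{s-1}n+O_\eps(n).
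\]
Hence $b_1=n-r$ with $r=o(n)$, and $\nu(G)\le\Phi(n-r)+O(r^s)$. Adding $r$ vertices of degree two to the construction shows that $\Phi(n)-\Phi(n-r)=\Omega(rn^{s-1})$. So $r=0$, and Lemma~\ref{lem:2conn} identifies $G$.
\end{proof}

\begin{remark}\label{rem:open}
In Theorem~\ref{thm:boundary} it is not enough to forbid $C_{2s+2}$. Take $s$-sets $A,A'$ with $A\cap A'=\{c\}$, and join one vertex $u\in A\setminus\{c\}$ to all of $A'\setminus\{c\}$. Join half of the other vertices to $A$ and half to $A'$. An even cycle uses none or two of the edges between $u$ and $A'$, and in both cases its length is at most $2s$. The number of target cycles is asymptotically
\[
\sum_{j=1}^{s-1}(s-2)_{j-1}(s-1)_{s-j}\Bigl(\frac n2\Bigr)^s=\frac{(s-1)!}4\,n^s,
\]
which exceeds $\Phi(n)$ by a constant factor for $s\ge3$. We do not know whether this is the asymptotic value of $\ex(n,C_{2s+1},C_{2s+2})$.
\end{remark}

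\section{Forbidden paths}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
A path in $H(n,2s+1)$ has at most $2s+2$ vertices, so Lemma~\ref{lem:count} gives the lower bound $\Psi(n)=s!\,(n-s-2)_{s-1}$.

Let $G$ be a connected $P_{2s+3}$-free graph of order $n\ge2s+3$ with a target cycle $C$. By connectivity, $G$ has no $C_{2s+2}$ and $G-V(C)$ has no edge. Let $A$ be the set of vertices of $C$ with a neighbor outside $C$. No Hamilton path of $G[V(C)]$ has both ends in $A$, since it would give a $P_{2s+3}$ or a $C_{2s+2}$. Hence no two vertices of $A$ are consecutive on $C$, and $|A|\le s$. For the same reason, the successors of the vertices of $A$ on $C$ are independent, and so are their predecessors.

A target cycle with $j$ vertices outside $C$ has at least $j+1$ vertices in $A$. So $\nu(G)=O(n^{s-2})$ if $|A|<s$. If $|A|=s$, then $C-A$ consists of one edge $xy$ and $s-1$ isolated vertices. Apart from the pair $x,y$, any two of these $s+1$ vertices are both successors or both predecessors. Thus $G\subseteq H(n,2s+1)$. In both cases $\nu(G)\le\Psi(n)$ for large $n$.

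Finally, let $G$ be an arbitrary extremal graph, and let its largest component have order $n-r$. Since $\Psi$ has degree $s-1\ge2$, the argument used above for blocks gives $r=o(n)$. Then $\nu(G)\le\Psi(n-r)+O(r^{s-1})\le\Psi(n)$.
\end{proof}

\end{document}
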